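# Dynamical potentials are free energies of stationary states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical potentials were proposed as non-equilibrium analogues of thermodynamic potentials, on the evidence of a formal similarity and of numerics for short chains. We prove that the analogy becomes an identity at long times. For every finite-range spin system, in any dimension, static or periodically driven, clean or disordered, the infinite-temperature potential converges on average over time to a free energy minimised over the stationary states of the infinite system. For static chains the same holds at every temperature. For a source with random signs, the curvature of the limit is exactly the Edwards–Anderson parameter at the probed frequency. We apply these results to the disordered XXZ chain, the Ising spin glass and the discrete time crystal.

---

***Introduction:*** Localised, spin-glass and time-crystalline phases are distinguished by their dynamics, and equilibrium free energies do not see them. Roy, Lazarides, Heyl and Moessner [1] proposed to describe them by *dynamical potentials*, obtained from the norm of a state evolving under an imaginary source field, as in the $s$-ensemble of Ref. [2]. They treated these potentials like thermodynamic ones, Legendre transformed them, and evaluated them numerically. Roy and Lazarides [3] extended the construction to mixed states and inferred infinite-temperature scaling forms, again from numerics.

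These works leave open whether the potentials converge for large systems and long times, what the limit is, and whether the Legendre transform is justified. The last point matters because the underlying distribution is a quasi-probability and can be negative [2,4].

Rigorous results exist for neighbouring problems: long-time two-point functions [5], static large deviations [6], and the resulting bounds on atypical eigenstates [7]. Higher cumulants of time-integrated currents have been derived from hydrodynamic hypotheses [8], and other notions of dynamical large deviation are studied in Ref. [9]. To our knowledge, the potential of a general interacting system has not been determined.

Here we determine it, without assuming ergodicity, integrability or localisation. The difficulty is that the source amplifies amplitudes by factors exponential in the volume, so exponentially rare processes can dominate or interfere destructively. We bound the amplification by a non-unitary gauge transformation. We control the interference by continuing the source into the complex plane, where a trace inequality of Sutter, Berta and Tomamichel [10] applies. The proofs are in the Supplementary Material.

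***Dynamical potentials:*** Consider $D$-level spins on $\Lambda=\{1,\dots,L\}^d$, with $N=L^d$ sites and open boundaries. The Hamiltonian $\mathcal H(t)=\sum_x h_x(t)$ and the observable $\mathcal M(t)=\sum_x m_x(t)$ are sums of uniformly bounded Hermitian terms of finite range, with $\|m_x\|\le1$. The terms are piecewise continuous in $t$ and have a common period $T$, which is arbitrary for a static problem.

The terms may depend, by a translation-covariant rule, on independent identically distributed variables $\xi_y$ at nearby sites, and $\mathbb E$ averages over this disorder. Staggered patterns are included by enlarging the unit cell. A modulation of the source is absorbed into $\mathcal M(t)$.

For an initial state $\rho$, the potential of Refs. [1,3] is

$$
U_t(s)=\mathcal T e^{-i\int_0^t(\mathcal H-\frac{is}{2}\mathcal M)\,du},\qquad
\mathcal Z_t(s)=\mathrm{Tr}\,U_t\rho U_t^\dagger,\qquad
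\theta_{L,t}(\lambda)=-\frac1N\log\mathcal Z_t(\lambda/t).
\tag{1}
$$

The scaling $s=\lambda/t$ makes $\lambda$ conjugate to the time average of $\mathcal M/N$. It corresponds to the time-rescaled distributions of Ref. [1].

At finite times, $\mathcal Z_t$ need not be a moment generating function, even as $L\to\infty$. For $\mathcal H=h\sum\sigma^z_x$ and $\mathcal M=\sum\sigma^x_x$ at infinite temperature,

$$
\mathcal Z_t(s)=\Big[1+\frac{s^2\sin^2\varepsilon t}{2\varepsilon^2}\Big]^N,\qquad \varepsilon=\sqrt{h^2-s^2/4}.
$$

If $ht>\pi$, this equals one both at $s=0$ and where $\varepsilon t=\pi$, and exceeds one in between. It is therefore not convex. Thermodynamic structure can emerge only in a limit.

We take $\rho\propto e^{-\beta\mathcal H}$ in either of two settings:

- **(A)** $\beta=0$, with any dimension and any periodic drive.
- **(B)** Any real $\beta$, with $d=1$ and static $\mathcal H$ and $\mathcal M$.

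Let $\alpha_u$ be the Heisenberg evolution of the infinite system without source. A *stationary state* is a measurable family $\omega=(\omega_\xi)$ of infinite-volume states that is translation covariant and invariant under $\alpha_T$. It has an entropy density, an energy density, and a time-averaged density of $\mathcal M$:

$$
\mathsf S(\omega)=\inf_\ell\frac{\mathbb E\,S(\omega|_{B_\ell})}{\ell^d},\qquad
e(\omega)=\mathbb E\,\omega(h_0),\qquad
\mu(\omega)=\frac1T\int_0^T\mathbb E\,\omega\big(\alpha_u[m_0(u)]\big)\,du .
$$

Here $S$ is the von Neumann entropy and $B_\ell$ is a cube of side $\ell$. With the equilibrium pressure $p=\lim N^{-1}\mathbb E\log\mathrm{Tr}\,e^{-\beta\mathcal H}$, the quantity $I(\omega)=p-\mathsf S(\omega)+\beta e(\omega)$ is the dimensionless excess free-energy density of $\omega$.

**Theorem 1.** *In settings (A) and (B), let*

$$
\theta_\infty(\lambda)=\min_{\omega\ \mathrm{stationary}}\big[I(\omega)+\lambda\mu(\omega)\big].
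\tag{2}
$$

*As $t\to\infty$ with $t/L\to0$:*

*(a) for every real $\lambda$, $\ \frac1t\int_0^t\mathbb E\,|\theta_{L,t'}(\lambda)-\theta_\infty(\lambda)|\,dt'\to0$;*

*(b) for every $a>0$, $\ \int_{-a}^a\mathbb E\,|\theta_{L,t}(\lambda)-\theta_\infty(\lambda)|\,d\lambda\to0$;*

*(c) for every real $\lambda$, $\ \mathbb E\,[\theta_\infty(\lambda)-\theta_{L,t}(\lambda)]_+\to0$, and this holds however $L$ and $t$ diverge.*

*The same statements hold for the pure initial state $|\psi_0\rangle\propto e^{-\beta\mathcal H/2}|\zeta\rangle$, with $\zeta$ Haar random and included in $\mathbb E$.*

The limit is concave, and its Legendre transform is

$$
\phi(\mu)=\sup_\lambda[\theta_\infty(\lambda)-\lambda\mu]=\min\{I(\omega):\ \omega\text{ stationary},\ \mu(\omega)=\mu\}.
\tag{3}
$$

Thus $\phi(\mu)$ is the free-energy cost of sustaining the value $\mu$ forever. The equilibrium large-deviation function at $\beta=0$ has the same form, with the minimum taken over all homogeneous states. The dynamics enters only through the stationarity constraint.

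The probabilistic reading is also recovered. At $\beta=0$, a projective measurement of the time-averaged Heisenberg operator $\bar{\mathcal M}_t$ has the same limiting cumulant generating function, $-\theta_\infty$ (Lemma 1).

The condition $t\ll L$ cannot be dropped. Take $\beta=0$, the XX chain $\mathcal H=\sum(\sigma^+_x\sigma^-_{x+1}+\mathrm{h.c.})$ and its current $\mathcal M=\sum(i\sigma^+_x\sigma^-_{x+1}+\mathrm{h.c.})$. The current is conserved up to boundary terms, so Lemma 1 gives $\theta_\infty=-\int_0^{2\pi}\frac{dk}{2\pi}\log\cosh(\lambda\sin k)$. However, the imaginary gauge transformation of Hatano and Nelson [11] maps $\mathcal H-is\mathcal M/2$ to a Hermitian operator, with condition number $e^{O(|s|L^2)}$. Hence $\theta_{L,t}=O(L/t)$, which vanishes for $t\gg L$.

Stationary states also constrain the potential of every other initial state.

**Theorem 2.** *For any dimension, any periodic drive, any initial state and any real $\lambda$,*

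$$
\min_\omega\lambda\mu(\omega)-\epsilon_{L,t}\ \le\ \theta_{L,t}(\lambda)\ \le\ \max_\omega\lambda\mu(\omega)+\epsilon_{L,t}.
\tag{4}
$$

*Here $\omega$ runs over stationary states, $\epsilon_{L,t}\geq0$ does not depend on the initial state, and $\mathbb E\,\epsilon_{L,t}\to0$ however $L$ and $t$ diverge.*

To detect glassy order, take spins $1/2$ and $m_x(t)=\eta_xf(t)\sigma_x$. Here $\sigma$ is a fixed Pauli matrix, $f$ is real and periodic with $|f|\le1$, and the $\eta_x$ are independent fair signs that do not enter $\mathcal H$. Such signs arise in Ref. [1] when the observable is matched to a random product state. Writing $\mathrm{tr}$ for the normalised trace, define the dynamical Edwards–Anderson parameter

$$
q=\lim_{\tau\to\infty}\mathbb E\,\mathrm{tr}\,\bar\sigma_{0,\tau}^2,\qquad
\bar\sigma_{x,\tau}=\frac1\tau\int_0^\tau f(u)\,\alpha_u[\sigma_x]\,du .
\tag{5}
$$

**Theorem 3.** *For this observable at $\beta=0$,*

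$$
\theta_\infty(\lambda)=-\tfrac12q\lambda^2+o(\lambda^2)\qquad(\lambda\to0).
\tag{6}
$$

*If $\mathcal H$ is static and $f=1$, then for all $\lambda$*

$$
\log\cosh(q\lambda)\le-\theta_\infty(\lambda)\le\log\cosh\lambda .
\tag{7}
$$

Equation (6) does not follow from differentiating Eq. (1), because the infinite-volume and infinite-time limits are taken *before* $\lambda\to0$. No locality of integrals of motion is assumed.

We now turn to the three examples of Ref. [1], all at $\beta=0$.

***Disordered XXZ chain:*** Let $\mathcal M$ be the staggered magnetisation. The following statements are equivalent:

1. $\theta_\infty$ vanishes identically.
2. No stationary state has a staggered magnetisation.
3. For every $\lambda$, $\theta_{L,t}(\lambda)\to0$ uniformly over all initial states, including the Néel state.

Indeed, the first implies the second by Eq. (2), the second implies the third by Theorem 2, and the third implies the first by Theorem 1. A flat potential is thus an exact criterion for the loss of Néel order from all initial states.

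To detect localisation, use random signs with $\sigma=\sigma^z$ and $f=1$. In Sec. V we show that, for any choice of eigenbasis $\{|n\rangle\}$,

$$
q\ \ge\ \limsup_{L\to\infty}\ \mathbb E\ \frac1{N2^N}\sum_{x,n}\langle n|\sigma_x|n\rangle^2 .
\tag{8}
$$

Locally polarised eigenstates therefore force a curved potential.

De Roeck, Hannani and Huveneers, building on Imbrie, prove such polarisation for random-field chains with a weak perturbation of strength $\gamma$, assuming limited level attraction [12, Corollary 3]. They show that, except with probability $\gamma^{c}$, a given site has $|\langle n|\sigma^z_x|n\rangle|\ge1-C\gamma^b$ in every eigenstate. Under that assumption, the finite-range, translation-covariant chains in their class have $q=1-O(\gamma^{\min(b,c)})$. Equation (7) then fixes the whole potential: $|\theta_\infty+\log\cosh\lambda|\le(1-q)|\lambda|$.

***Disordered Ising chain:*** Consider

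$$
\mathcal H=\sum_l\big[J_l\sigma^x_l\sigma^x_{l+1}+J_z\sigma^z_l\sigma^z_{l+1}+h_l\sigma^z_l\big],
$$

with symmetrically distributed $J_l$. Conjugating by $\prod_{l:\eta_l=-1}\sigma^z_l$ removes the signs $\eta_l$ and preserves the law of the couplings. Theorem 3 therefore applies to the plain magnetisation $f(t)\sum_l\sigma^x_l$.

In the regime of Theorem 1, this proves the quadratic form $\Theta\sim s^2t^2L$ inferred numerically in Ref. [3] and identifies its coefficient. When $q>0$, it also gives the Gaussian centre $\phi(\mu)=\mu^2/2q+o(\mu^2)$.

Eigenstate order is measured by $O_{\rm EA}=2^{-L}L^{-2}\sum_n\sum_{l>m}\langle n|\sigma^x_l\sigma^x_m|n\rangle^2$. Let $q_\nu$ denote Eq. (5) for $f=\cos\nu t$. We show in Sec. V that

$$
\max_\nu q_\nu\ \ge\ \limsup_{L\to\infty}\mathbb E\,O_{\rm EA}.
\tag{9}
$$

Eigenstate spin-glass order therefore always appears as curvature in the potential of a local observable. The cancellation of cross terms assumed in Ref. [1] is not needed.

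***Floquet discrete time crystal:*** Drive the Ising chain at frequency $\Omega$ and take $f=\cos(\Omega t/2)$. The common period $T$ is now two drive periods. A state that repeats after one drive period has $\mu(\omega)=0$, because $f$ changes sign.

By Eq. (2), the potential is not identically zero if and only if there is a period-doubled state with a subharmonic magnetisation. By Eq. (3), $\log2-\phi(\mu)$ is the largest entropy density compatible with a permanent subharmonic oscillation of amplitude $\mu$. By Eq. (6), the curvature at the origin is the infinite-temperature subharmonic Edwards–Anderson parameter. Any other rational multiple of $\Omega$ is treated in the same way.

***Outlook:*** Equation (2) turns questions about dynamical phases into questions about stationary states. For example, suppose $\theta_\infty$ is linear near the origin, but some stationary state has a different value of $\mu$, as a many-body scar may. Then $\theta_\infty$ must be non-analytic at a finite $\lambda$.

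Several questions remain open. Theorem 1 allows exceptional times of vanishing density, and we do not know whether they occur. For a specific product state, such as the Néel state in a localised phase, we obtain only the bounds (4). The non-local two-spin observables of Refs. [1,3] lie outside our setting. Finally, our theorems do not decide which phase a given interacting model is in.

---

# SUPPLEMENTARY MATERIAL

Let $W(v,u)$ be the propagator of $\mathcal H$ in $\Lambda$. Set $\tilde{\mathcal M}(u)=W(u,0)^\dagger\mathcal M(u)W(u,0)$ and $\bar{\mathcal M}_t=t^{-1}\int_0^t\tilde{\mathcal M}(u)\,du$. For complex $z$ and real $\lambda$, define

$$
\begin{aligned}
F_{L,t}(z)&=N^{-1}\log\mathrm{Tr}\big[U_t(z/t)\,e^{-\beta\mathcal H}\,U_t(z/t)^\dagger\big],\\
g_{L,t}(\lambda)&=N^{-1}\log\mathrm{Tr}\,e^{-\beta\mathcal H-\lambda\bar{\mathcal M}_t},\\
\Phi(\lambda)&=\sup_{\omega\ \mathrm{stationary}}\big[\mathsf S(\omega)-\beta e(\omega)-\lambda\mu(\omega)\big].
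\end{aligned}
$$

Then $\theta_{L,t}(\lambda)=F_{L,t}(0)-F_{L,t}(\lambda)$. Differentiating Eq. (1) in time gives

$$
|\partial_t\log\mathcal Z_t(s)|\le N|\mathrm{Re}\,s|,\qquad |F_{L,t}(z)-F_{L,t}(0)|\le|\mathrm{Re}\,z| .
\tag{A1}
$$

We use two standard facts.

- *Gibbs principle* [13]. For Hermitian $K$, $\log\mathrm{Tr}\,e^K=\max_\varrho[S(\varrho)+\mathrm{Tr}\,\varrho K]$. Hence $\log\mathrm{Tr}\,e^K$ is convex, monotone, and 1-Lipschitz in the operator norm.
- *Lieb–Robinson bound* [14]. Removing the terms of $\mathcal H$ beyond distance $R$ from a local observable $A$ changes its evolution over a time $u$ by at most $C\|A\|e^{vu-R}$. The commutator of the evolved observable with a bounded local operator at distance $R$ obeys the same bound.

Constants $C$ never depend on $L$, $t$ or $\xi$.

## I. Variational principle for the time-averaged observable

This section combines the usual proof of the Gibbs variational principle [13] with time averaging, as used for steady states in Ref. [15]. Disorder is handled through covariant states, as in Ref. [16].

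**Lemma 1.** *For each real $\lambda$:*

*(i) $\mathbb E\,g_{L,t}(\lambda)\ge\Phi(\lambda)-C(t+1)/L-C/t$, and the last term is absent if $t$ is a multiple of $T$.*

*(ii) $\limsup_{L,t\to\infty}\mathbb E\,g_{L,t}(\lambda)\le\Phi(\lambda)$, and the supremum defining $\Phi$ is attained.*

*(iii) At fixed $t$, $\mathbb E\,|g_{L,t}(\lambda)-\mathbb E\,g_{L,t}(\lambda)|\to0$ as $L\to\infty$.*

*Proof.* (i) Use $\omega|_\Lambda$ as a trial state in the Gibbs principle. By definition $\mathbb E\,S(\omega|_\Lambda)\ge N\mathsf S(\omega)$, and $\mathbb E\,\omega(\beta\mathcal H)=N\beta e(\omega)+O(N/L)$. By the Lieb–Robinson bound, replacing the evolution in $\bar{\mathcal M}_t$ by $\alpha_u$ costs $O(L^{d-1}(t+1))$. By stationarity, each site then contributes $\mu(\omega)$, up to $O(T/t)$ from an incomplete period.

(ii) Take a sequence $(L_j,t_j)$ realising the limit superior. Rounding $t$ changes $g$ by $O(T/t)$, so assume $t=kT$. Let $\varrho\propto e^{-\beta\mathcal H-\lambda\bar{\mathcal M}_t}$ and $W=W(T,0)$, and put

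$$
\bar\varrho=\frac1k\sum_{i=0}^{k-1}W^i\varrho\,W^{-i}.
$$

We have $S(\bar\varrho)\ge S(\varrho)$ by concavity and $\mathrm{Tr}\,\bar\varrho\bar{\mathcal M}_T=\mathrm{Tr}\,\varrho\bar{\mathcal M}_t$. Also, $W$ commutes with $\beta\mathcal H$. Therefore

$$
Ng_{L,t}\le S(\bar\varrho)-\mathrm{Tr}\,\bar\varrho\,(\beta\mathcal H+\lambda\bar{\mathcal M}_T),\qquad
\|W\bar\varrho\,W^\dagger-\bar\varrho\|_1\le2/k .
\tag{A2}
$$

Extend $\bar\varrho$ by the tracial state outside $\Lambda$. Let a superscript $x$ denote translation by $x$, so that covariance reads $\omega_{\xi^x}(A^x)=\omega_\xi(A)$. Define

$$
\omega_{j,\xi}(A)=\frac1N\sum_{x\in\Lambda}\bar\varrho_{\xi^x}(A^x).
$$

The entries of its reduced density matrices are bounded functions of $\xi$. Along a diagonal subsequence they converge weakly in $L^2$, for all finite regions. The limits are almost surely positive, normalised and consistent, so they define a family $\omega$. Expectations $\mathbb E\,\omega_j(A)$ converge for every bounded, $\xi$-dependent $A$ that is a uniform limit of local observables.

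The state $\omega_j$ is covariant under each fixed translation up to $O(1/L_j)$. By Eq. (A2) and the Lieb–Robinson bound, $\omega_j(\alpha_T[A]-A)\to0$ uniformly in $\xi$ for every local $A$. Hence $\omega$ is stationary. For the same reasons,

$$
N^{-1}\,\mathbb E\,\mathrm{Tr}\,\bar\varrho\,(\beta\mathcal H+\lambda\bar{\mathcal M}_T)\to\beta e(\omega)+\lambda\mu(\omega).
$$

The translates of $B_\ell$ split into $\ell^d$ tilings of the lattice. Concavity and subadditivity of the entropy give

$$
\mathbb E\,S(\omega_j|_{B_\ell})\ \ge\ \frac1N\sum_{x\in\Lambda}\mathbb E\,S(\bar\varrho|_{B_\ell+x})\ \ge\ \frac{\ell^d}{N}\,\mathbb E\,S(\bar\varrho)-O(\ell^{d+1}/L_j).
$$

The functional $\mathbb E\,S$ on $B_\ell$ is concave and $L^2$-continuous, hence weakly upper semicontinuous. Thus $\mathsf S(\omega)\ge\limsup N^{-1}\mathbb E\,S(\bar\varrho)$. Equation (A2) now gives

$$
\limsup\mathbb E\,g_{L,t}\le\mathsf S(\omega)-\beta e(\omega)-\lambda\mu(\omega)\le\Phi(\lambda).
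$$

By (i) the left side is at least $\Phi(\lambda)$, so $\omega$ is a maximiser.

(iii) Evolve each term of $\bar{\mathcal M}_t$ only within distance $R$. This changes $g$ by an amount that vanishes as $R\to\infty$, uniformly in $L$. Afterwards, changing one $\xi_y$ changes $Ng$ by $O(1)$, and the Efron–Stein inequality gives $\mathrm{var}\,g=O(1/N)$. ∎

Setting $\lambda=0$ shows that $F_{L,t}(0)\to\Phi(0)=p$ in mean. Thus $\theta_\infty=\Phi(0)-\Phi$.

The same weak-limit argument shows that stationary states form a sequentially compact convex set. On it, $I$ is convex and lower semicontinuous, and $\mu$ is affine and continuous. The right side of Eq. (3) is therefore a convex, lower semicontinuous function of $\mu$. It equals its double Legendre transform, which proves Eq. (3).

## II. Upper bound on the generating function

**Lemma 2.** *For every complex $z$, $\ \mathbb E\,[F_{L,t}(z)-\Phi(\mathrm{Re}\,z)]_+\to0$ however $L$ and $t$ diverge.*

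*Proof.* The method is a non-unitary version of the Schrieffer–Wolff averaging step used, for example, in Ref. [17]. Fix an averaging time $\tau$ and a radius $R$. Constants may now depend on $\tau$, $R$, $z$ and $\beta$.

*Step 1: a finite-range generator.* Let $\mathcal H_x$ be the sum of the terms supported within distance $R$ of $x$, and let $W_x$ be its propagator. Put

$$
a_x(u,v)=W_x(v,u)^\dagger m_x(v)W_x(v,u),\qquad
G_x(u)=\int_u^{u+\tau}\Big(1-\frac{v-u}{\tau}\Big)a_x(u,v)\,dv .
$$

Since $\partial_ua_x=-i[\mathcal H_x(u),a_x]$,

$$
m_x+\dot G_x+i[\mathcal H,G_x]=\frac1\tau\int_u^{u+\tau}a_x(u,v)\,dv+i[\mathcal H-\mathcal H_x,G_x].
$$

As $R\to\infty$ at fixed $\tau$, the Lieb–Robinson bound makes the last term vanish. It also makes $a_x$ converge to the fully evolved operator.

Let $G=\sum_xG_x$, summed over sites farther than $2R$ from the boundary, and define $\mathcal M'=\mathcal M+\dot G+i[\mathcal H,G]$. Both operators are Hermitian, $T$-periodic and of finite range. For $0\le u\le T$,

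$$
\big\|\mathcal M'(u)-W(u,0)\bar{\mathcal M}_\tau W(u,0)^\dagger\big\|\le\delta N,\qquad
\delta=\frac{2T}{\tau}+\delta_{R,\tau}+\frac CL,
\tag{A3}
$$

where $\delta_{R,\tau}\to0$ as $R\to\infty$. The term $2T/\tau$ comes from shifting the window $[u,u+\tau]$ to $[0,\tau]$.

*Step 2: the gauge transformation.* Let $s=z/t$ and $V(u)=e^{-sG(u)/2}\,U_u(s)\,e^{sG(0)/2}$. Each commutator with $G$ adds a bounded number of sites to the support of a local operator $A$, so $\|\mathrm{ad}_G^kA\|\le C^kk!\,\|A\|$. For small $|s|$, the commutator series therefore converge and give

$$
\dot V=\Big[-i\mathcal H-\frac s2\mathcal M'+E\Big]V,\qquad\|E\|\le C|s|^2N .
\tag{A4}
$$

The two outer factors in $V$, and their inverses, have norm at most $e^{C|s|N}$.

*Step 3: setting (A).* If $\dot V=A(u)V$ and $V(0)=1$, then

$$
\log\mathrm{Tr}\,V(t)^\dagger V(t)\le\frac1t\int_0^t\log\mathrm{Tr}\,e^{t[A(u)+A(u)^\dagger]}\,du .
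\tag{A5}
$$

To see this, write $V(t)$ as a limit of products of $k$ positive factors $e^{(t/2k)(A+A^\dagger)}$ interleaved with unitaries. Hölder's inequality bounds the Hilbert–Schmidt norm of the product by the Schatten $2k$-norms of the positive factors, and $k\to\infty$ gives Eq. (A5). For constant $A$ this is Bernstein's inequality [18].

For Eq. (A4), $t(A+A^\dagger)=-(\mathrm{Re}\,z)\mathcal M'+O(N/t)$. Equation (A3) and periodicity then give, for every disorder realisation and all large $t$,

$$
F_{L,t}(z)\le g_{L,\tau}(\mathrm{Re}\,z)+|z|\delta+C/t .
\tag{A6}
$$

*Step 4: setting (B).* Here $G$ is static. With $\mathcal H_s=\mathcal H-is\mathcal M/2$, write

$$
U_t\,e^{-\beta\mathcal H/2}=e^{-(it+\beta/2)\mathcal H_s}\,Y(\beta/2),\qquad Y(w)=e^{w\mathcal H_s}e^{-w\mathcal H}.
$$

In one dimension, Araki's estimate [19] bounds $\|e^{w\mathcal H}m_xe^{-w\mathcal H}\|$ uniformly in $L$, $x$ and $\xi$, for $w$ in any bounded interval. Since $Y'(w)=-\frac{is}2\,Y(w)\,e^{w\mathcal H}\mathcal Me^{-w\mathcal H}$, we obtain $\|Y(\beta/2)\|\le e^{C|s|N}$.

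By Step 2, conjugation with $e^{-sG/2}$ turns $e^{-(it+\beta/2)\mathcal H_s}$ into $e^A$, where

$$
A=-(it+\beta/2)\Big(\mathcal H-\frac{is}2\mathcal M'+iE\Big),\qquad
A+A^\dagger=-\beta\mathcal H-(\mathrm{Re}\,z)\mathcal M'+O(N/t).
$$

Bernstein's inequality $\mathrm{Tr}\,e^{A^\dagger}e^A\le\mathrm{Tr}\,e^{A+A^\dagger}$ gives Eq. (A6) again.

*Step 5: limits.* In Eq. (A6), let $L,t\to\infty$, then $R\to\infty$, then $\tau\to\infty$. Parts (ii) and (iii) of Lemma 1 give the claim. ∎

This also proves Theorem 1(c).

*Proof of Theorem 2.* Every initial state satisfies $\|U_t^{-1}\|^{-2}\le\mathcal Z_t\le\|U_t\|^2$. By Grönwall's inequality, $\log\|V^{\pm1}(t)\|^2$ is at most the time integral of the largest eigenvalue of $\pm(A+A^\dagger)$. Use Eqs. (A3) and (A4), with $g$ and $\Phi$ evaluated at $\beta=0$. For any $K>0$,

$$
N^{-1}\log\|U_t^{\pm1}\|^2\le K^{-1}g_{L,\tau}(\pm K\lambda)+|\lambda|\delta+C/t ,
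$$

because the largest eigenvalue of a Hermitian $X$ is at most $K^{-1}\log\mathrm{Tr}\,e^{KX}$. Take the limits of Step 5 and use

$$
K^{-1}\Phi(\pm K\lambda)\le K^{-1}\log D+\max_\omega[\mp\lambda\mu(\omega)].
$$

Letting $K\to\infty$ gives Eq. (4). ∎

## III. Matching lower bound and proof of Theorem 1

Sutter, Berta and Tomamichel [10, Eq. (2)] prove that any Hermitian matrices $K_j$ satisfy

$$
\log\Big\|\exp\sum_jK_j\Big\|_2\le\int_{\mathbb R}b(y)\log\Big\|\prod_je^{(1+iy)K_j}\Big\|_2\,dy,\qquad
b(y)=\frac{\pi/2}{1+\cosh\pi y}.
$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $b$ is a probability density.

Divide $[0,t]$ into short intervals. Let the $K_j$ be the integrals of $-\lambda\tilde{\mathcal M}/2t$ over these intervals, with later times on the left, followed by a last matrix $-\beta\mathcal H/2$. As the mesh shrinks, the product converges to

$$
W(t,0)^\dagger\,U_t\big(\lambda(1+iy)/t\big)\,e^{-\beta\mathcal H/2}\,e^{-iy\beta\mathcal H/2}.
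$$

The outer factors are unitary. The logarithms are bounded uniformly in $y$ and in the mesh, so dominated convergence gives

$$
g_{L,t}(\lambda)\le\int b(y)\,F_{L,t}(\lambda+i\lambda y)\,dy .
\tag{A7}
$$

*Convergence in the complex plane.* Fix a sequence with $t_j\to\infty$ and $t_j/L_j\to0$. Write $F_j=F_{L_j,t_j}$ and

$$
\Delta_j(z)=\Phi(\mathrm{Re}\,z)-\mathbb E\,F_j(z).
$$

By Eq. (A1), $|\Delta_j(z)|\le C+2|\mathrm{Re}\,z|$. By Lemma 2, the negative part of $\Delta_j$ tends to zero pointwise. By Eq. (A7) and Lemma 1(i),

$$
\limsup_j\int b(y)\,\Delta_j(\lambda+i\lambda y)\,dy\le0 .
$$

Dominated convergence therefore gives $\int b(y)|\Delta_j(\lambda+i\lambda y)|\,dy\to0$ for every $\lambda$. Since $b>0$, integrating over $\lambda$ shows that $\Delta_j\to0$ in $L^1$ on compact sets that avoid the imaginary axis. By boundedness, the same holds on every compact set.

*Return to the real axis.* The function $NF_j/2$ is the logarithm of the Euclidean norm of the nonvanishing entire function $z\mapsto U_t(z/t)e^{-\beta\mathcal H/2}$. Hence $F_j$ is smooth and subharmonic.

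For a smooth, compactly supported $\chi\ge0$, subharmonicity, integration by parts and Eq. (A1) give

$$
\partial_y^2\int\chi(\lambda)F_j(\lambda+iy)\,d\lambda\ \ge\ -\int\chi''(\lambda)F_j(\lambda+iy)\,d\lambda\ \ge\ -K,
$$

with $K$ independent of $j$, $y$ and $\xi$. The functions

$$
y\mapsto\int\chi(\lambda)\,\mathbb E\,F_j(\lambda+iy)\,d\lambda+\frac K2y^2
$$

are therefore convex. They converge locally in $L^1$ to $\int\chi\Phi+Ky^2/2$. Convex functions that converge locally in $L^1$ converge pointwise. Taking $y=0$ yields $\int\chi(\lambda)\Delta_j(\lambda)\,d\lambda\to0$.

On the real axis, $\mathbb E|F_j-\Phi|=\Delta_j+2\,\mathbb E[F_j-\Phi]_+$. Lemma 2 thus gives $\int\chi\,\mathbb E|F_j-\Phi|\,d\lambda\to0$. Since $F_j(0)\to\Phi(0)$ in mean, part (b) follows.

*Every fixed $\lambda$.* Part (a) is trivial at $\lambda=0$. Fix $\lambda\ne0$ and $0<\epsilon<1$. Times $t'<\epsilon t$ contribute at most $2|\lambda|\epsilon$ to the average.

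Cover $[\epsilon t,t]$ by windows $[u_i,(1+\epsilon)u_i]$ with $u_i=\epsilon(1+\epsilon)^it$. Their number does not depend on $t$. For $t'$ in window $i$, set $\lambda'=\lambda u_i/t'$. Then $\theta_{L,t'}(\lambda)$ and $\theta_{L,u_i}(\lambda')$ involve the same field $s$. By Eq. (A1) and $|\mu|\le1$,

$$
|\theta_{L,t'}(\lambda)-\theta_{L,u_i}(\lambda')|\le|\lambda|\epsilon,\qquad
|\theta_\infty(\lambda)-\theta_\infty(\lambda')|\le|\lambda|\epsilon .
$$

Change variables from $t'$ to $\lambda'$ in each window and apply part (b) at time $u_i$. The limit superior of the average in part (a) is then $O(|\lambda|\epsilon)$. Since $\epsilon$ is arbitrary, part (a) follows.

*Pure states.* These are the thermal pure states of Ref. [20]. We may take $\zeta$ to have independent standard complex Gaussian entries. For a positive matrix $A$, the ratio $X=\langle\zeta|A|\zeta\rangle/\mathrm{Tr}\,A$ is a convex combination of exponential random variables with mean one.

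By concavity, $\mathbb E\log X\ge-\gamma_E$, where $\gamma_E$ is Euler's constant. Also $\mathbb E[\log X]_+\le\mathbb EX=1$. Hence $\mathbb E|\log X|\le2+\gamma_E<3$.

Apply this to $A=e^{-\beta\mathcal H/2}U_t^\dagger U_te^{-\beta\mathcal H/2}$ and to $A=e^{-\beta\mathcal H}$. The pure-state and thermal potentials then differ in mean by less than $6/N$, for every $t$ and $\lambda$. This completes the proof of Theorem 1. ∎

## IV. Proof of Theorem 3

Equip disorder-dependent observables with the inner product $\langle A,B\rangle=\mathbb E\,\mathrm{tr}\,A^\dagger B$ and the corresponding norm $\|\cdot\|_*$. The map $\alpha_T$ is an isometry. By von Neumann's ergodic theorem, $\bar\sigma_{0,\tau}$ converges to a vector $\bar\sigma$, and $q=\|\bar\sigma\|_*^2$.

Take $\tau$ to be a multiple of $T$. Let $b_x$ be $\bar\sigma_{x,\tau}$ computed with $\mathcal H_x$ in place of $\mathcal H$. It is Hermitian, traceless, of operator norm at most one, supported within distance $R$ of $x$, and independent of the signs $\eta$. Moreover, $b_0\to\bar\sigma$ as $R\to\infty$ and then $\tau\to\infty$. Recall that $-\theta_\infty=\Phi-\log2$.

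*Upper bound.* For fixed Hermitian matrices $A_x$, Tropp's inequality [21, Lemmas 3.4 and 4.3] states that

$$
\mathbb E_\eta\,\mathrm{tr}\exp\sum_x\eta_xA_x\le\mathrm{tr}\exp\tfrac12\sum_xA_x^2 .
$$

Apply it to $-\lambda\bar{\mathcal M}_\tau$, use Jensen's inequality, and then truncate the squared terms using the Lieb–Robinson bound. This gives

$$
\mathbb E\,g_{L,\tau}-\log2\le\frac1N\,\mathbb E\log\mathrm{tr}\exp\Big(\frac{\lambda^2}2\sum_xb_x^2\Big)+\lambda^2\Big(\delta_{R,\tau}+\frac CL\Big),
$$

where the sum runs over interior sites and $\delta_{R,\tau}\to0$ as $R\to\infty$.

Split the sites into $K=(2R+1)^d$ classes, such that the $b_x$ within a class have disjoint supports. By convexity, for $K\lambda^2\le1$,

$$
\log\mathrm{tr}\exp\Big(\frac{\lambda^2}2\sum_xb_x^2\Big)\le\frac1K\sum_x\log\mathrm{tr}\,e^{K\lambda^2b_x^2/2}\le\sum_x\Big(\frac{\lambda^2}2\,\mathrm{tr}\,b_x^2+K\lambda^4\Big).
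$$

Let $L\to\infty$ and use Lemma 1(i). Then

$$
\limsup_{\lambda\to0}\frac{-2\theta_\infty(\lambda)}{\lambda^2}\le\|b_0\|_*^2+2\delta_{R,\tau},
$$

and the right side tends to $q$ as $R\to\infty$ and then $\tau\to\infty$.

*Lower bound.* Tile $\Lambda$ by cubes $B$ of side $\ell>2R$, leaving any remaining sites maximally mixed. Let $B^\circ$ contain the sites of $B$ whose radius-$R$ neighbourhood lies in $B$. For $|\lambda|\le\ell^{-d}/2$, consider the trial state

$$
\varrho=2^{-N}\prod_B\Big(1-\lambda\sum_{x\in B^\circ}\eta_xb_x\Big).
$$

Each factor is linear in its own signs. Hence $\mathbb E_\eta[\eta_x\varrho]=-2^{-N}\lambda b_x$ *exactly* for $x\in\bigcup B^\circ$, and this average vanishes for all other $x$.

For $|y|\le1/2$ we have $(1+y)\log(1+y)\le y+y^2/2+|y|^3$. Therefore

$$
\mathbb E_\eta\,S(\varrho)\ge N\log2-\frac{\lambda^2}2\sum_{x\in\bigcup B^\circ}\mathrm{tr}\,b_x^2-N\ell^{2d}|\lambda|^3 .
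$$

Insert $\varrho$ into the Gibbs principle for $g_{L,t}$. Let $L\to\infty$ and then $t\to\infty$, with $b_x$ fixed. Lemma 1(ii) gives

$$
-\theta_\infty(\lambda)\ge\Big(1-\frac{2R}\ell\Big)^d\lambda^2\Big[\langle b_0,\bar\sigma\rangle-\frac12\|b_0\|_*^2\Big]-\ell^{2d}|\lambda|^3 .
$$

The square bracket equals $\frac12(q-\|b_0-\bar\sigma\|_*^2)$. Divide by $\lambda^2$ and let $\lambda\to0$, then $\ell\to\infty$, then $b_0\to\bar\sigma$. Together with the upper bound, this proves Eq. (6).

*Bounds for all $\lambda$.* For static $\mathcal H$ and $f=1$, the vector $\bar\sigma$ is the orthogonal projection of $\sigma_0$ onto the time-invariant vectors. Thus $\langle\sigma_0,\bar\sigma\rangle=q$. The trial state $2^{-N}\prod_x(1-a\eta_x\sigma_x)$ gives, as above,

$$
\Phi(\lambda)\ge S_2\Big(\frac{1+a}2\Big)+\lambda aq,
$$

where $S_2$ is the binary entropy. The maximum over $|a|\le1$ is $\log(2\cosh q\lambda)$. Conversely, convexity gives $g_{L,t}\le N^{-1}\log\mathrm{Tr}\,e^{-\lambda\mathcal M}=\log(2\cosh\lambda)$. This proves Eq. (7). ∎

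## V. Relation to eigenstate order

For static $\mathcal H$, the time average $\bar A_\tau$ of a Hermitian operator $A$ has the same diagonal elements as $A$ in any eigenbasis. Hence

$$
2^{-N}\sum_n\langle n|A|n\rangle^2\le\mathrm{tr}\,\bar A_\tau^2 .
\tag{A8}
$$

Take $A=\sigma_x$ and average over $x$ and the disorder. Letting $L\to\infty$ and then $\tau\to\infty$ gives Eq. (8).

For Eq. (9), let

$$
c(u)=\mathbb E\,\mathrm{tr}\big(\alpha_u[\sigma^x_0]\,\sigma^x_0\big)=\int e^{i\nu u}\,\kappa(d\nu),
$$

where $\kappa$ is a symmetric probability measure. Take $A=\sigma^x_l\sigma^x_m$ in Eq. (A8). For sites far from each other and from the boundary, the Lieb–Robinson bound and the independence of the disorder make the autocorrelation of $A$ converge to $c(u)^2$. Thus

$$
\limsup_{L\to\infty}\mathbb E\,O_{\rm EA}\le\frac1{2\tau^2}\int_0^\tau\!\!\int_0^\tau c(u-u')^2\,du\,du' .
$$

By Wiener's theorem, the right side converges as $\tau\to\infty$ to $\frac12\sum_\nu\kappa(\{\nu\})^2$, which is at most $\frac12\max_\nu\kappa(\{\nu\})$. The spectral theorem gives $q_0=\kappa(\{0\})$, and $q_\nu=\kappa(\{\nu\})/2$ for $\nu\ne0$. Equation (9) follows. ∎
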